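\documentclass[nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mfB}{\mathfrak{B}}
\newcommand{\feq}{f^{eq}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\avg}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Diffusion with arbitrary field charge: the sharp helicity condition for an H theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A particle with velocity $\bm w\times\bm\Gamma$, where $\bm\Gamma$ is white noise,
diffuses in the planes perpendicular to a field $\bm w$. Sato and Yoshida obtained an
H theorem for this process when the helicity density
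$h=\bm w\cdot\nabla\times\bm w$ has no zeros and the field charge vanishes.
We remove the condition on the charge and find the optimal condition on the helicity.
The ensemble relaxes exponentially to a unique equilibrium in every smoothly bounded
container if and only if $h$ and $\bm w\times\nabla h$ have no common zero.
In any dimension, the corresponding condition is that the second derived distribution
of the field tensor be the whole tangent space. It is equivalent to exponential
relaxation in all small balls, and to the validity of the Poincar\'e inequality in all
smooth domains. The three-dimensional theorem extends neither to Lipschitz containers
nor to smooth containers in four dimensions: in both cases we give an example with
no equilibrium.
\end{abstract}

\maketitle

\section{Introduction}

If a field of planes cannot be integrated to surfaces, a particle that moves at random
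along the planes can reach every point. One then expects an ensemble to forget its
initial state. Sato and Yoshida \cite{SY} studied this question for the velocity
$\bm v=\bm w\times\bm\Gamma$, which models $\bm E\times\bm B$ drift in a fluctuating
electric field. They showed that the Shannon entropy increases when a quantity
$\mfB$, the field charge, is zero. If the helicity density $h$ has no zeros, they
concluded that the distribution becomes flat (Theorem III.1 of \cite{SY}).
Their argument gives no rate. For $\mfB\neq0$ they found the equilibrium in a special
case and left the general case open.

Here we prove that, for a nowhere vanishing $\bm w$ with any field charge,
exponential relaxation holds in every smoothly bounded container exactly when
\begin{equation}
|h|+|\bm w\times\nabla h|>0\quad\text{everywhere}.\label{sharp}
\end{equation}
Thus the helicity may change sign, provided that it does so at a nonzero rate in a
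direction in which particles can move. If \eqref{sharp} fails at one point, there is
a ball in which relaxation is no faster than a power of time.

Let us recall what is known. Sato \cite{Sato} extended the entropy computation of
\cite{SY} to include friction, and found the equilibria of fields that become Beltrami
fields after rescaling. Sato and Yoshida \cite{SY2} treated the Dirichlet problem for
the orthogonal Laplacian, with $|h|$ bounded below and $\bm w$ tangent to the wall.
On a compact manifold without boundary, the equilibrium is provided by the theory of
hypoelliptic diffusions \cite{Hormander,IK}. A reflecting wall brings a new
difficulty at its \emph{characteristic points}, where $\bm w$ is normal to it. Every
wall with the topology of a sphere has such points. For recent work on reflected
processes without them, see \cite{Adu}.

The usual way to handle characteristic points is to show that the container is a John
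or uniform domain for the control distance. This gives Poincar\'e inequalities and
compact embeddings \cite{Jerison,GN,Nhieu}. Monti and Morbidelli \cite{MM} proved that
smooth domains in groups of step two are of this type, so the case in which $h$ has no
zeros on the closed container is close to known results. Beyond step two the John
property can fail even for analytic walls, and their positive results impose
conditions on the wall at its characteristic points \cite{MM,MM2}. That a smooth wall
alone does not guarantee a Poincar\'e inequality goes back to Jerison \cite{Jerison}.

Under \eqref{sharp} the relevant embedding need not be compact. We replace compactness
by a Hardy-type inequality, derived from an explicit vector field with positive
divergence near the wall. (Vector fields with positive divergence are also the tool in
\cite{SY2}.) Without compactness, the drift caused by the charge is not a lower-order
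perturbation. A change of reference measure removes it, except along certain closed
curves in the wall. On these curves we use a relation between the drift and the
twisting of the planes that is particular to three dimensions.

Section II fixes the setting, and Sec.~III contains the three-dimensional theorems and
their proofs. Examples are given in Sec.~IV. Section V treats arbitrary dimensions.

\section{Conservative dynamics in three dimensions}

Let $\bm w$ be smooth and nowhere zero on an open set $G\subset\R^3$. As in \cite{SY},
the helicity density, field force and field charge are
\begin{equation}
h=\bm w\cdot\nabla\times\bm w,\qquad
\bm b=\bm w\times(\nabla\times\bm w),\qquad
\mfB=4\nabla\cdot\bm b .
\end{equation}
A \emph{container} is a bounded connected open set $\Omega$ with $C^\infty$ boundary
and $\overline\Omega\subset G$. We write $\bm n$ for the outward normal, and $\rho$ for
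a smooth function that is positive in $\Omega$, with $\rho=0$ and $\nabla\rho\ne0$ on
$\p\Omega$. The Stratonovich equation $\bm v=\bm w\times\bm\Gamma$ with a reflecting
wall leads to
\begin{equation}
\p_tf=\tfrac12\nabla\cdot[\bm w\times(\nabla\times f\bm w)]\ \text{ in }\Omega,\qquad
\bm n\cdot[\bm w\times(\nabla\times f\bm w)]=0\ \text{ on }\p\Omega.\label{FP}
\end{equation}
The two boundary conditions of Theorem III.1 of \cite{SY} imply this one.

Several of our lemmas do not depend on the dimension. We therefore use a notation that
covers any smooth antisymmetric matrix $\mJ$ of constant rank on $G\subset\R^n$. For
$n=3$, $\mJ\bm e=\bm w\times\bm e$. Put
\[
X_k=\mJ^{ik}\p_i,\qquad Xu=(X_1u,\dots,X_nu),\qquad L=\tfrac12\sum_kX_k^2 .
\]
Let $\bm\beta$ be the orthogonal projection of $(\dv X_k)_k$ on $(\ker\mJ)^\perp$.
Then $\bm b=\mJ\bm\beta$ and $\mfB=4\dv\bm b$. For a smooth function $m>0$, put
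\[
\bm\beta_m=\bm\beta+X\log m .
\]
For $n=3$ we have $Xu=\nabla u\times\bm w$, and $\bm\beta_m$ is the part of
$m^{-1}\nabla\times(m\bm w)$ perpendicular to $\bm w$. A local orthonormal basis
$\bm e_i$ of $(\ker\mJ)^\perp$ gives vector fields $E_i=\mJ\bm e_i$ with
$E_iu=\bm e_i\cdot Xu$. We call them an \emph{orthonormal frame}.

Let $Y_a$ run through the fields $X_k$ and $[X_j,X_k]$. At each point define
\begin{equation}
\mD_0=\Span\{X_k\},\qquad \mD_1=\Span\{Y_a\},\qquad \mD_2=\Span\{Y_a,[Y_a,Y_b]\}.
\end{equation}
If $n=3$ and $E,F$ are perpendicular to $\bm w$, then
$\bm w\cdot[E,F]=-h\,\bm w\cdot(E\times F)/w^2$. So the $Y_a$ generate $h\bm w$ modulo
fields perpendicular to $\bm w$. At a zero of $h$ we have $[E,h\bm w]=(Eh)\bm w$. Hence
\begin{equation}
\mD_1=\R^3\iff h\neq0,\qquad \mD_2=\R^3\iff|h|+|\bm w\times\nabla h|>0.\label{D3}
\end{equation}

Integrals are over $\Omega$ unless stated otherwise. We write $\norm{\cdot}_p$ for the
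norm of $L^p(\Omega)$, and $\norm{\cdot}=\norm{\cdot}_2$. Let $W$ be the completion of
$C^\infty(\overline\Omega)$ for the norm $(\norm u^2+\norm{Xu}^2)^{1/2}$. It contains
the Lipschitz functions and obeys the usual chain rule. The weak form of \eqref{FP},
which is also our equation for general $\mJ$, is $\int v\,\p_tf=-\mA(f,v)$ for all
$v\in W$, where
\begin{equation}
\mA(f,v)=\tfrac12\int(Xf+f\bm\beta)\cdot Xv
=\tfrac12\int m\,(XF+F\bm\beta_m)\cdot Xv\qquad(f=mF).\label{form}
\end{equation}
This form is closed and sectorial, so it generates an analytic semigroup $P_t$ on
$L^2$. The semigroup is positive because $\mA(f^+,f^-)=0$; see \cite{Ouhabaz},
Chaps.~1 and 2. It preserves $\int f$ because $\mA(f,1)=0$. Hence it extends to a
contraction semigroup on $L^1$. A solution of \eqref{FP} that is classical up to the
wall equals $P_tf_0$. By a \emph{density} we mean a function $f\ge0$ with $\int f=1$.

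In the interior we assume H\"ormander's condition:
\begin{itemize}
\item[(H1)] The $X_k$ and their iterated brackets span $\R^n$ at each point of the open
set $\Omega$.
\end{itemize}
It has two classical consequences. First, distributional solutions are smooth in
$(0,\infty)\times\Omega$ \cite{Hormander}. By the closed graph theorem, for compact
$K\subset\Omega$,
\begin{equation}
\norm{P_1f}_{C^k(K)}\le C_{K,k}\norm f_1.\label{smooth}
\end{equation}
Second, by Bony's maximum principle \cite{Bony}, an interior zero of a nonnegative
solution propagates, at fixed time, along the integral curves of the $X_k$. Under (H1)
such curves join any two points of $\Omega$. Since mass is conserved,
\begin{equation}
P_tf>0\ \text{ in }\Omega\quad\text{for every density $f$ and every }t>0.\label{pos}
\end{equation}

\section{Diffusion in three dimensions}

We say that the diffusion \emph{relaxes exponentially} in $\Omega$ if there are a
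stationary density $\feq$ and constants $p\in(1,2]$ and $\lambda,C>0$ such that
\begin{equation}
\norm{P_tf_0-\feq}_p\le Ce^{-\lambda t}\norm{f_0}_p\label{R}
\end{equation}
for all $t\ge0$ and all densities $f_0\in L^p$.

\begin{theorem}\label{main}
Let $\Omega\subset\R^3$ be a container satisfying \textup{(H1)} and
\begin{itemize}
\item[\textup{(H2)}] $|h|+|\bm w\times\nabla h|>0$ at each point of $\p\Omega$ where
$\bm w\times\bm n=\bm0$.
\end{itemize}
Then the diffusion relaxes exponentially, whatever the field charge. Moreover:
\begin{enumerate}
\item $\feq$ is the only stationary density, and it is smooth and positive in $\Omega$.
For every density $f_0$, the solution $f=P_tf_0$ tends to $\feq$ in $L^1$, and with all
derivatives on compact subsets of $\Omega$. The rate is $e^{-\lambda t}$ if
$f_0\in L^p$.
\item The relative entropy $\int f\log(f/\feq)$ is nonincreasing. It is
$O(e^{-\lambda t})$ if $f_0/\feq$ is bounded.
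\item $\feq$ is constant if and only if $\mfB=0$ in $\Omega$ and $\bm b\cdot\bm n=0$ on
$\p\Omega$.
\end{enumerate}
If $\mfB=0$ and $\bm b\cdot\bm n=0$, the convergence in item 1 holds, without a rate,
under \textup{(H1)} alone.
\end{theorem}

The last sentence contains Theorem III.1 of \cite{SY}. The next theorem shows that the
condition on the helicity is optimal.

\begin{theorem}\label{iff}
The following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] $|h|+|\bm w\times\nabla h|>0$ throughout $G$.
\item[\textup{(b)}] The diffusion relaxes exponentially in every container.
\item[\textup{(c)}] The diffusion relaxes exponentially in every ball with closure
in $G$.
\end{enumerate}
If \textup{(a)} fails, there is a ball with the following property: for every density
$f_*$ there is a bounded density $f_0$ with
$\limsup_{t\to\infty}t^{7}\norm{P_tf_0-f_*}_1=\infty$.
\end{theorem}

The proofs occupy the rest of this section. Lemmas \ref{hardy}, \ref{crit} and
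\ref{slow} hold in any dimension.

\subsection{Mass near the wall}

Put
\[
q=\sum_a(Y_a\rho)^2,\qquad \Sigma=\{\bm x\in\p\Omega:q=0\}.
\]
Thus $\Sigma$ is the set where $\mD_1$ is tangent to the wall. A \emph{boundary
sequence} is a sequence $g_j\in C^\infty(\overline\Omega)$ that is bounded in $W$ and
tends to zero in $L^2(K)$ for every compact $K\subset\Omega$. The symbol $o(1)$ refers
to $j\to\infty$. The letter $\varepsilon$ stands for any bounded function that tends to
zero at $\Sigma$.

\begin{lemma}\label{hardy}
Suppose that $\mD_2$ is nowhere contained in the tangent space of $\p\Omega$. Then
there are a constant $C$ and a compact set $K\subset\Omega$ such that
\begin{equation}
\norm g^2\le C\norm{Xg}^2+C\norm g_{L^2(K)}^2\qquad(g\in W).\label{H}
\end{equation}
Every boundary sequence satisfies
\begin{equation}
\int|\varepsilon|\,g_j^2=o(1),\qquad\int|\varepsilon|\,|g_j|\,|Xg_j|=o(1).\label{conc}
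\end{equation}
\end{lemma}

\begin{proof}
Call $\psi\in C^\infty(\Omega)$ \emph{admissible} if $\psi=O(\sqrt\rho)$ and all
$Y_a\psi$ are bounded. Write $Y^*=-Y-\dv Y$. Let $\psi$ be admissible and
$u\in C^\infty(\overline\Omega)$. Integrating by parts on $\{\rho>\delta\}$ and letting
$\delta\to0$, we get
\begin{equation}
\int\psi\,[Y_a,Y_b]u=\int\big[(Y_a^*\psi)\,Y_bu-(Y_b^*\psi)\,Y_au\big].\label{ibp}
\end{equation}
Applying this to the brackets $[X_j,X_k]$ gives, for every $a$,
\begin{equation}
\Big|\int\psi\,Y_au\Big|\le C\int(|\psi|+|X\psi|)\,|Xu|.\label{one}
\end{equation}

By hypothesis there is a combination $N$ of the $Y_a$ and $[Y_a,Y_b]$, with smooth
coefficients, such that $N\rho=1$ near $\p\Omega$. For $M\geq1$ set
\[
\sigma=\rho+\frac qM,\qquad s=\frac q{M\sigma},\qquad
\psi_a=\frac{\rho\,Y_a\rho}{M\sigma},\qquad\phi=\frac{\rho^2}\sigma,\qquad
V=\sum_a\psi_aY_a+\phi N .
\]
We have $\rho/\sigma=1-s$ and $|\nabla q|\le C\sqrt q$. Hence, near $\p\Omega$,
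\begin{align*}
\sum_aY_a\psi_a&=s-s(1-s)+O(1/M)=s^2+O(1/M),\\
N\phi&=2(1-s)-(1-s)^2+O(1/M)=1-s^2+O(1/M).
\end{align*}
So $\dv V=1+O(1/M)+O(\sqrt\rho)$. Fix $M$ large. Then $\dv V$ is bounded on $\Omega$,
and it is at least $1/2$ outside a compact set $K\subset\Omega$.

The functions $Y_a\rho$ and $Y_a\sigma$ are $O(\sqrt\sigma)$, their derivatives are
bounded, and $\rho\le\sigma$. It follows that $\psi_a$, $\phi$ and $Y_a\phi$ are
admissible. Apply \eqref{ibp} to the bracket terms of $\phi N$, and then \eqref{one} to
all terms. This gives $|\int Vu|\le C\int|Xu|$. For $u=g^2$ with $g$ smooth,
\[
\int g^2\dv V=-\int V(g^2)\le C\norm g\,\norm{Xg},
\]
which proves \eqref{H}.

Now let $g_j$ be a boundary sequence. The field
$\min(\rho,\delta)\sum_k(X_k\rho)X_k$ has divergence
$1_{\rho<\delta}|X\rho|^2+O(\delta)$. Integration by parts gives
$\int_{\rho<\delta}|X\rho|^2g_j^2\le C\delta$. Since $\delta$ is arbitrary,
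$\int|X\rho|^2g_j^2=o(1)$. Next take $\psi=\rho\,Y_a\rho$ in \eqref{one}. We obtain
\[
\int\big[(Y_a\rho)^2+O(\rho)\big]g_j^2=-\int\psi\,Y_a(g_j^2)
\le C\int(\rho+|X\rho|)\,|g_j|\,|Xg_j|=o(1).
\]
Thus $\int(q+\rho)g_j^2=o(1)$. The function $q+\rho$ vanishes in $\overline\Omega$ only
on $\Sigma$, so \eqref{conc} follows.
\end{proof}

\subsection{A criterion for relaxation}

For a smooth function $m>0$ on $\overline\Omega$ define
\[
Q_m(g)=\int m\Big(|Xg|^2+\tfrac12\,g\,\bm\beta_m\cdot Xg\Big).
\]

\begin{lemma}\label{crit}
Assume \textup{(H1)}. Suppose that there are $m$ and $c>0$ such that
\begin{equation}
Q_m(g_j)\ge c\norm{g_j}^2+o(1)\label{coer}
\end{equation}
for every boundary sequence. Then the diffusion relaxes exponentially, and items 1--3
of Theorem \ref{main} hold.
\end{lemma}

Steps 2 and 3 below adapt Harris's argument, in the form given in \cite{HM,CM}.

\begin{proof}
\emph{Step 1.} Let $Q^p$ be $Q_m$ with the factor $1/2$ replaced by $p/2$. There are
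$p\in(1,2]$, constants $c,C>0$ and a compact set $K\subset\Omega$ such that
\begin{equation}
Q^p(g)\ge c\norm g^2-C\norm g^2_{L^2(K)}\qquad(g\in W).\label{Qp}
\end{equation}
Otherwise, take compact sets $K_j$ exhausting $\Omega$ and smooth $g_j$ with
$\norm{g_j}=1$ and $Q^{1+1/j}(g_j)<1/j-j\norm{g_j}^2_{L^2(K_j)}$. Since
$Q^p(g)\ge c\norm{Xg}^2-C\norm g^2$ uniformly in $p\in[1,2]$, this is a boundary
sequence. It violates \eqref{coer}.

Let $0\le f\in L^2$ and $F=m^{-1}P_tf$. For $\delta>0$, use the test function
$(F+\delta)^{p-1}$ in \eqref{form} and put $g=(F+\delta)^{p/2}$. The result is
\[
\frac d{dt}\int mg^2=-\frac{2(p-1)}p\,Q^p(g)+O\big(\delta^{p-1}\norm{XF}_1\big).
\]
Insert \eqref{Qp}, integrate in time, and let $\delta\to0$. For $t\le1$ bound the term
on $K$ by $C\int mF^p$. For $t\ge1$ bound it by $C\norm f_1^p$, using \eqref{smooth}.
This gives
\begin{equation}
\norm{P_tf}_p\le Ce^{-ct}\norm f_p+C\norm f_1.\label{LY}
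\end{equation}
By positivity of $P_t$ and approximation, \eqref{LY} holds for all $f\in L^p$.

\emph{Step 2.} We claim that for each $\Lambda$ there is $\delta>0$ such that
\begin{equation}
\int f=0,\quad\norm f_p\le\Lambda\norm f_1\quad\Longrightarrow\quad
\norm{P_1f}_1\le(1-\delta)\norm f_1.\label{doeblin}
\end{equation}
This uses only (H1) and $p>1$. If it fails, there are $f_j$ with $\int f_j=0$,
$\norm{f_j}_1=1$, $\norm{f_j}_p\le\Lambda$ and $\norm{P_1f_j}_1\to1$. Along a
subsequence, $f_j^\pm$ converge weakly in $L^p$ to nonnegative functions $u_\pm$ of
integral $1/2$. By \eqref{smooth}, $P_1f_j^\pm\to P_1u_\pm$ locally uniformly. The
limits are positive by \eqref{pos}. Hence
$\norm{P_1f_j}_1=1-2\int\min(P_1f_j^+,P_1f_j^-)$ stays away from $1$, a contradiction.

\emph{Step 3.} Choose $T\ge1$ and $C_0\geq1$ with
$\norm{P_Tf}_p\le\frac14\norm f_p+C_0\norm f_1$. Take $\delta$ from \eqref{doeblin}
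for $\Lambda=4C_0$, and consider the norm $\norm f_1+\frac\delta{2C_0}\norm f_p$ on
functions of mean zero. If $\norm f_p\geq\Lambda\norm f_1$, then
$\norm{P_Tf}_p\le\frac12\norm f_p$. Otherwise \eqref{doeblin} applies. In both cases
$P_T$ contracts this norm by a fixed factor. Therefore
$\norm{P_tf}_p\le Ce^{-\lambda t}\norm f_p$ whenever $\int f=0$. For a density
$f_0\in L^p$, apply this to $P_sf_0-f_0$. It shows that $P_tf_0$ converges to a
stationary density $\feq$, and \eqref{R} follows.

Item 1 follows from \eqref{smooth}, \eqref{pos} and the density of $L^p$ in $L^1$.
The operator $u\mapsto P_t(u\feq)/\feq$ is positive, fixes $1$, and preserves
$\int u\feq$. So Jensen's inequality gives the monotonicity in item 2. If
$f_0\le M\feq$, then $f\le M\feq$ and
\[
0\le\int f\log(f/\feq)\le\int(f-\feq)\,f/\feq\le M\norm{f-\feq}_1 .
\]
Finally, constants are stationary exactly when $\int\bm b\cdot\nabla v=0$ for all
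$v\in C^\infty(\overline\Omega)$. This is item 3.
\end{proof}

\subsection{Closed curves in the wall}

Now let $n=3$ and assume (H2). By \eqref{D3}, Lemma \ref{hardy} applies, and
\[
\Sigma=\{\bm x\in\p\Omega:\ \bm w\times\bm n=\bm0,\ h=0\}.
\]
On this set $\nabla h\times\bm n\ne\bm0$. So $\Sigma$ is a compact subset of the
embedded one-dimensional manifold
\[
\mathcal C=\{\bm x\in\p\Omega:\ h=0,\ \nabla h\times\bm n\neq\bm0\}.
\]
The delicate case is that of a component of $\mathcal C$ lying entirely in $\Sigma$.

\begin{lemma}\label{circle}
Let $\gamma\subset\Sigma$ be a closed curve that is a component of $\mathcal C$. There
are a neighborhood of $\gamma$ and a smooth function $m>0$ on it such that
\eqref{coer} holds, with some $c>0$, for all boundary sequences supported in that
neighborhood.
\end{lemma}

\begin{proof}
\emph{Coordinates.} Near $\gamma$ take the orthonormal frame with
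$\bm e_2=Xh/|Xh|$, so that $E_1h=0$ and $E_2h>0$. The surface $S=\{h=0\}$ meets the
wall transversally along $\gamma$, and $E_1$ is tangent to $\gamma$. On $S$ use the
coordinates $z=\rho$ and a periodic coordinate $x$ with $E_1x=1$ on $\gamma$. Extend
them to be constant along $E_2$, and let $y$ be the flow time of $E_2$ from $S$. In
this proof $(x,y,z)$ denotes these coordinates. We have
\[
E_2=\p_y,\qquad E_1=a\,(\p_x+A\,\p_z)+y\,\tilde a\,\p_y,\qquad
\bm w=\nu\,(\nabla z-A\nabla x),
\]
with smooth coefficients, $\nu\ne0$, and $a=1$, $A=0$ on $\gamma$. The last formula
shows that $\p_yA$ is a nonvanishing multiple of $h$, and hence of $y$. Therefore
\[
A=zA_0(x,z)+y^2A_1(x,y,z),\qquad \kappa(x):=A_0|_\gamma,\qquad
\tau(x):=A_1|_\gamma\neq0 .
\]
Since $E_2\rho=0$ on $\gamma$, near $\gamma$ the container is
\[
\{z>\psi(x,y)\},\qquad\psi=\alpha(x)y^2+O(|y|^3).
\]
Write $dV=J\,dx\,dy\,dz$. In the rest of this proof, integrals and divergences refer to
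$dx\,dy\,dz$, and $g=g_j$. By \eqref{conc}, terms $\varepsilon g^2$ and
$\varepsilon|g||Xg|$ in an integrand contribute $o(1)$.

\emph{Case 1: $\alpha>0$ everywhere.} Replacing $z$ by $z/\alpha(x)$ preserves the
form of all the formulas above, so we may assume $\alpha=1$. Put $r(x)=J/|\nu|$ on
$\gamma$, and $\bar\kappa=\oint\kappa\,dx$, $\bar\tau=\oint\tau\,dx\ne0$. We first find
a periodic function $\theta(x)$ such that
\begin{equation}
\oint\theta\,dx=\frac{\bar\kappa}4,\qquad
\mathcal L\theta:=\frac{(r\theta)'}r+\frac{\kappa+\tau}2\,\theta\ \ge\ -\frac{\tau^2}{32}.
\label{ode}
\end{equation}
If $\bar\kappa+\bar\tau=0$, the equation $\mathcal L\theta=0$ has a positive periodic
solution, and a multiple of it works. Otherwise $\mathcal L\theta_*=\tau^2$ has a
periodic solution. It has no zeros, because its derivative would be positive at each of
them. Dividing by $\theta_*$ and integrating gives
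$\oint\tau^2/\theta_*=(\bar\kappa+\bar\tau)/2$. By the Cauchy--Schwarz inequality,
$(\bar\kappa+\bar\tau)\oint\theta_*\ge2\bar\tau^2$. Also
$\bar\kappa(\bar\kappa+\bar\tau)\ge-\bar\tau^2/4$. Hence
\[
k:=\frac{\bar\kappa}{4\oint\theta_*}
=\frac{\bar\kappa(\bar\kappa+\bar\tau)}{4(\bar\kappa+\bar\tau)\oint\theta_*}\ge-\frac1{32},
\]
and $\theta=k\theta_*$ satisfies \eqref{ode}.

By \eqref{ode} there is a periodic $m_0(x)>0$ with $m_0'/m_0=4\theta-\kappa$. Set
$m=m_0/|\nu|$ and $\mu=m_0r$. Then $m\bm w=\pm m_0(\nabla z-A\nabla x)$. Taking the
curl, we find on $\gamma$
\begin{equation}
\bm\beta_m=(\kappa+m_0'/m_0)\,\nabla x\times\bm w=4\theta\,\bm e_1,\qquad mJ=\mu .
\label{tie}
\end{equation}
Put $\eta=y/\sqrt z$. Let $\Theta(x,\eta)$ be smooth, with compact support in
$|\eta|<1$. Use the pointwise bound
$|Xg|^2\ge-2(\Theta+\theta)gE_1g-(\Theta+\theta)^2g^2$, and then \eqref{tie}. We get
\begin{align*}
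Q_m(g)&\ge\int\big[-\mu\Theta\,E_1(g^2)-\mu(\Theta+\theta)^2g^2\big]+o(1)\\
&=\int\big[\dv(\mu\Theta E_1)-\mu(\Theta+\theta)^2\big]g^2+o(1).
\end{align*}
There is no boundary term: near $\gamma$ the function $\Theta$ vanishes on the wall,
and the flux through $\{z=\delta\}$ tends to zero with $\delta$. Direct differentiation
gives
\[
\dv(\mu\Theta E_1)=\p_x(\mu\Theta)+\mu\Big[\tilde a|_\gamma\,\p_\eta(\eta\Theta)
+\kappa\Theta-\tfrac12(\kappa+\tau\eta^2)\,\eta\,\p_\eta\Theta\Big]+\varepsilon ,
\]
where $\p_x$ is taken at fixed $\eta$.

For fixed $(x,z)$, the section of $\Omega$ is an interval in $y$ with endpoints
$\pm\sqrt z+O(z)$. On this interval, the $L^1$ distance of $g^2$ from its mean is at
most $C\sqrt z\int|gE_2g|\,dy$. By \eqref{conc}, we may therefore replace the
coefficient of $g^2$ by its average $\avg{\cdot}$ over $-1<\eta<1$. After an
integration by parts in $\eta$,
\[
Q_m(g)\ge\int\mathcal E(x)\,g^2+o(1),\qquad
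\mathcal E=(\mu\avg\Theta)'+\tfrac32\mu\avg{(\kappa+\tau\eta^2)\Theta}
-\mu\avg{(\Theta+\theta)^2}.
\]
Take $\Theta=\chi(\eta)[\theta+\frac34\tau(\eta^2-\frac13)]$, and let the cutoff $\chi$
increase to $1$ on $(-1,1)$. We have $\avg{(\eta^2-\frac13)^2}=\frac4{45}$ and
$\mu'/\mu=r'/r+4\theta-\kappa$. So $\mathcal E/\mu$ converges uniformly to
\[
\theta'+\frac{\mu'}\mu\theta+\frac32\Big(\kappa\theta+\frac{\tau\theta}3
+\frac{\tau^2}{15}\Big)-4\theta^2-\frac{\tau^2}{20}
=\mathcal L\theta+\frac{\tau^2}{20}\ \ge\ \frac{3\tau^2}{160}>0 .
\]
A fixed $\chi$ close enough to $1$ thus gives \eqref{coer}.

\emph{Case 2: $\alpha\le0$ somewhere.} There are arbitrarily short arcs
$I\subset\gamma$ and numbers $\delta>0$ for which one of the following holds.
\begin{itemize}
\item[(i)] $\alpha\le-\delta$ on $I$. In this case put $\delta'=0$.
\item[(ii)] $0\le\alpha\le\delta/2$ on $I$, with $\delta\le C|I|^2$. In this case put
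$\delta'=3\delta$.
\end{itemize}
Indeed, if $\alpha$ is nowhere negative, it vanishes to second order at some point.
The constants $c,C$ below do not depend on $I$. Let $0\le\chi(x)\le1$ be smooth and
supported in $I$, with $\oint\chi\ge|I|/2$.

Take $\rho=z-\psi$, and put
\[
\sigma=\rho+\delta y^2,\qquad s=\delta y^2/\sigma,\qquad\varphi=\rho y/\sigma,\qquad
Y=y\,\p_z .
\]
The field $Y$ is a smooth combination of $E_1$, $E_2$ and $[E_1,E_2]$. Also
$E_1\rho=O(\rho+y^2)$ and $E_2\rho=-2\alpha y+O(y^2)$. Hence
\[
\varphi=O(\sqrt\rho),\qquad E_1\varphi=\varepsilon,\qquad
E_2\varphi=(1-s)(1-2s)-\frac{2\alpha}\delta s^2+\varepsilon,\qquad
Y\varphi=\frac{s^2}\delta .
\]
In both (i) and (ii),
\[
\dv\big[\chi\varphi\,(E_2+\delta'Y)\big]\ge\chi\,(1-3s+4s^2)+\varepsilon
\ge\tfrac7{16}\chi+\varepsilon .
\]
Multiply by $g^2$ and integrate by parts. The term with $E_2$ is $o(1)$, because
$\varphi$ vanishes at the wall. The term with $Y$ occurs only in (ii). There
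$|X\varphi|\le2+\varepsilon$ for $x\in I$, so \eqref{one} bounds this term by
$C\delta'\int\chi|g||Xg|+o(1)$. It follows that
\begin{equation}
\Big(\int\chi g^2\Big)^{1/2}\le C|I|^2\norm{Xg}+o(1).\label{gap}
\end{equation}

Write $\bm\beta=\beta_1\bm e_1+\beta_2\bm e_2$ on $\gamma$. Choose
\[
\log m=\phi_0(x)-y\beta_2(x),\qquad
\phi_0'=-\beta_1+\chi\,\frac{\oint\beta_1}{\oint\chi},\qquad\phi_0(0)=0 .
\]
Then $\phi_0$ is periodic, $\log m$ is bounded independently of $I$, and
$|\bm\beta_m|\le C\chi/|I|+\varepsilon$. By \eqref{gap},
\[
Q_m(g)\ge(c-C|I|)\norm{Xg}^2+o(1).
\]
For a short enough arc, \eqref{H} now gives \eqref{coer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only finitely many components of $\mathcal C$ meet $\Sigma$, and each meets it in a
compact set. These sets are disjoint. Each of them is either a closed curve as in
Lemma \ref{circle}, or is contained in an embedded arc of $\mathcal C$.

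Along an arc, any smooth vector field is the gradient of a function defined nearby:
integrate its tangential component, and prescribe the normal derivatives. Choose $m$
with $\nabla\log m=-\bm b/w^2$ along the arc. Then $\bm\beta_m=\bm0$ there. For
boundary sequences supported nearby, \eqref{H} and \eqref{conc} give \eqref{coer}.

Let $m$ agree, near each piece of $\Sigma$, with the function chosen for that piece.
Let $0\le\chi_i\le1$ be cutoffs with small disjoint supports, equal to $1$ near the
respective pieces. By \eqref{conc}, every boundary sequence satisfies
\[
Q_m(g_j)\ge\sum_iQ_m(\chi_ig_j)+o(1)\ge c\sum_i\norm{\chi_ig_j}^2+o(1)
=c\norm{g_j}^2+o(1).
\]
Lemma \ref{crit} now applies.

For the last assertion, suppose that $\mfB=0$ and $\bm b\cdot\bm n=0$. Then constants
are stationary and $\mA(f,f)=\frac12\norm{Xf}^2$, so $\norm{P_tf}\le\norm f$. Let
$f\in L^2$ have mean zero. If $\norm{P_tf}_1$ decreased to a positive limit, then
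\eqref{doeblin} with $p=2$ would apply to $P_tf$ for all $t$ with the same $\Lambda$.
This is impossible, so $\norm{P_tf}_1\to0$. Approximation in $L^1$ and \eqref{smooth}
finish the proof.
\end{proof}

\subsection{Slow relaxation}

\begin{lemma}\label{slow}
Let $\bm\ell$ be a unit vector perpendicular to $\mD_2(\bm x_0)$. Let $\Omega$ be a
sufficiently small ball with $\bm x_0\in\p\Omega$ and inward normal $\bm\ell$ at
$\bm x_0$. Then:
\begin{enumerate}
\item There are Lipschitz functions $u_j$, with supports shrinking to $\bm x_0$, such
that $\norm{Xu_j}/\norm{u_j}\to0$.
\item For every density $f_*$ there is a bounded density $f_0$ such that
$\limsup_{t\to\infty}t^{2n+1}\norm{P_tf_0-f_*}_1=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Functions that are almost conserved.} Let $E_1,\dots,E_k$ be an orthonormal
frame. Let $y$ be coordinates on a submanifold through $\bm x_0$ complementary to
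$\mD_0(\bm x_0)$. Give the coordinates $(x,y)$ to the image of the point $y$ under
$\exp(\sum_ix_iE_i)$, with $\bm x_0$ as the origin. Then
$Z=\sum_ix_i\p_{x_i}=\sum_ix_iE_i$, and $E_ix_j=\delta_{ij}+O(|x|)$. For a function $g$
of $y$ alone, $Zg=0$, and so
\[
(Z+1)E_ig=\sum_jx_j[E_j,E_i]g+O(|x|\,|Xg|).
\]
Apply Gronwall's lemma to $s\,E_ig(sx,y)$ for $0\le s\le1$. This gives
\begin{equation}
|Xg(x,y)|\le C|x|\max_{0\le s\le1}\max_a|Y_ag(sx,y)|.\label{radial}
\end{equation}

Put $\varrho=|\bm x-\bm x_0|$. Choose functions
$\vartheta=(\vartheta_1,\dots,\vartheta_l)$ and $\zeta_0$ of $y$ alone, vanishing at
$\bm x_0$, such that the $\nabla\vartheta_i(\bm x_0)$ span $\mD_1(\bm x_0)^\perp$ and
$\nabla\zeta_0(\bm x_0)=\bm\ell$. By \eqref{radial}, $X\vartheta$ and $X\zeta_0$ are
$O(\varrho^2)$.

The array $Y_aY_b\zeta_0(\bm x_0)$ is symmetric, because $\bm\ell\perp\mD_2(\bm x_0)$.
It depends on $Y_a$ linearly through the vector $Y_a(\bm x_0)$. So it defines a
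symmetric bilinear form on $\mD_1(\bm x_0)$. This form vanishes when one argument is in
$\mD_0(\bm x_0)$, since $X\zeta_0=O(\varrho^2)$. By subtracting a quadratic form in $y$
from $\zeta_0$, we therefore obtain a function $\zeta(y)$ with
$Y_aY_b\zeta(\bm x_0)=0$ for all $a,b$. The gradient of $Y_b\zeta$ at $\bm x_0$ is then
a combination of the $\nabla\vartheta_i(\bm x_0)$. Thus
$Y_b\zeta=O(|\vartheta|+\varrho^2)$, and \eqref{radial} gives
$X\zeta=O(\varrho|\vartheta|+\varrho^3)$.

In a ball of radius $R$ as in the statement,
$\bm\ell\cdot(\bm x-\bm x_0)\ge\varrho^2/(2R)$. So $\zeta\ge\varrho^2$ in $\Omega$ when
$R$ is small. The function $d=\max(\zeta^{1/2},|\vartheta|^{2/3})$ satisfies
\[
\varrho\le d\le C\varrho^{1/2},\qquad|Xd|\le Cd^{3/2}\quad\text{a.e. in }\Omega .
\]
Let $\Omega_r=\{\bm x\in\Omega:d<r\}$. Since $|\Omega_r|\ge cr^{2n}$, there is a
sequence of values $r\to0$ along which $|\Omega_{2r}|\le C|\Omega_r|$. We use only
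these values. The function $u=\min\{1,(2-d/r)^+\}$ satisfies $|Xu|^2\le Cr$ and
$\norm u^2\ge c|\Omega_{2r}|$. This proves item 1.

\emph{Trapping.} Choose $m$ with $\bm\beta_m(\bm x_0)=\bm0$. Then
$|\bm\beta_m|\le Cr$ on $\Omega_{2r}$. Let $f=m1_{\Omega_{2r}}$ and $F=m^{-1}P_tf$.
Following Moser \cite{Moser}, use the test function $u^2/(F+\delta)$. With
$\bm g=X\log(F+\delta)$, we obtain
\begin{align*}
\frac d{dt}\int mu^2\log(F+\delta)
&=\frac12\int m\Big(\bm g+\frac F{F+\delta}\bm\beta_m\Big)\cdot(u^2\bm g-2uXu)\\
&\ge-C\int m\big(|Xu|^2+u^2|\bm\beta_m|^2\big)\ \ge\ -Cr\int mu^2 .
\end{align*}
At $t=0$ we have $F=1$ wherever $u\neq0$. Jensen's inequality and the limit
$\delta\to0$ give $\int mu^2F\ge e^{-Crt}\int mu^2$. Thus, at time $t=1/r$, a fixed
fraction of the mass of $f$ is still in $\Omega_{2r}$. On the other hand,
$\int_{\Omega_{2r}}f_*\to0$ and $\norm f_\infty\le Cr^{-2n}\norm f_1$. So the operator
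$f\mapsto P_tf-f_*\int f$ from $L^\infty$ to $L^1$ has norm at least $ct^{-2n}$ along a
sequence $t\to\infty$. Item 2 follows from the uniform boundedness principle, after
splitting into positive and negative parts.
\end{proof}

If only $\mD_1(\bm x_0)$ is perpendicular to $\bm\ell$, the same construction with
$d=|\vartheta|^{1/2}$ gives $|Xd|\le Cd$. The functions $u/\norm u$ are then bounded in
$W$. So the embedding $W\subset L^2$ is not compact for a small ball that is
characteristic at a zero of $h$, even when \eqref{sharp} holds.

\begin{proof}[Proof of Theorem \ref{iff}]
By \eqref{D3}, condition (a) implies (H1) and (H2) for every container. So (a) implies
(b), which implies (c). If (a) fails at $\bm x_0$, then
$\mD_2(\bm x_0)=\bm w(\bm x_0)^\perp$, and Lemma \ref{slow} applies with $n=3$.
\end{proof}

\section{Examples}

\paragraph{Helicity that changes sign.}
For $\bm w=(y^2,0,1)$ in Cartesian coordinates, $h=-2y$ and $\mfB=24y^2$. Condition
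\eqref{sharp} holds, so the diffusion relaxes exponentially in every container. The
equilibrium is never flat.

\paragraph{Beltrami fields.}
If $\nabla\times\bm w=\gamma\bm w$ for a function $\gamma$, then $\bm b=\bm0$ and
$h=\gamma w^2$. The distribution flattens exponentially in every container if and only
if $\gamma$ and $\bm w\times\nabla\gamma$ have no common zero.

\paragraph{Dependence on the container.}
The field $\bm w=(1,\sin x+\cos y,\cos x)$ is simulated in \cite{SY}. Its helicity
$h=1+\sin x\cos y$ vanishes on a family of lines. On these lines $\bm w=(1,0,0)$,
$\nabla h=\bm0$ and $\p_y^2h=1$. The last equality shows that (H1) holds everywhere.
By Theorem \ref{main}, relaxation is exponential unless the wall meets one of the lines
at a point where its normal is $\pm(1,0,0)$. By Lemma \ref{slow}, it is not exponential
in a small ball that does so.

\paragraph{A wall with an edge.}
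Smoothness of the wall is essential in Theorem \ref{main}, even when $h$ has no zeros.
The definition of $P_t$ and property \eqref{pos} also apply to a Lipschitz domain with
smooth faces, and we have the following test.

\begin{lemma}\label{none}
Assume \textup{(H1)}. Let $v\in C^\infty(\overline\Omega)$ satisfy $Lv\le0$ and
$Lv\not\equiv0$. Suppose that $Xv\cdot X\rho\le0$ on each face of $\p\Omega$, where
$\rho$ defines that face and increases inward. Then there is no stationary density.
\end{lemma}

\begin{proof}
For Lipschitz $f\ge0$, integration by parts gives
\[
-\mA(f,v)=\int fLv+\frac12\int_{\p\Omega}f\,\frac{Xv\cdot X\rho}{|\nabla\rho|}\,dS
\le\int fLv .
\]
The inequality extends to nonnegative $f\in W$. Hence
$\int v(P_1f-f)\le\int_0^1dt\int(P_tf)Lv$ for nonnegative $f\in L^2$, and by continuity
for nonnegative $f\in L^1$. For a stationary density the left side is zero. The right
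side is negative by \eqref{pos}.
\end{proof}

Let $1+z$ and $x$ be the radius and angle of polar coordinates in a plane, and let $y$
be a Cartesian coordinate perpendicular to that plane. Put $F=\p_y$. If a vector field
$E$ has no $y$ component, the matrix $\mJ^{ik}=E^iF^k-F^iE^k$ satisfies
\begin{equation}
2L=E^2+|E|^2F^2+\tfrac12(F|E|^2)F,\qquad
Xv\cdot X\rho=Ev\,E\rho+|E|^2Fv\,F\rho .\label{EF}
\end{equation}
In $\R^3$ take
\[
A=y+4z,\qquad E=\p_x+A\,\p_z,\qquad\bm w=F\times E,\qquad\Omega=\{0<A<z<1\}.
\]
The domain is a ring with triangular cross section, and $|h|=1+z$ has no zeros on its
closure. We have $FA=1$, $EA=4A$ and $|E|^2=1+O(z)$. For
\[
\Phi=z-\tfrac23A^3-\tfrac16A^2z-\tfrac13Az^2
\]
we find $E^2\Phi=4A+O(z^3)$ and $F^2\Phi=-4A-z/3$. So $2L\Phi=-z/3+O(z^2)$. On the face
$A=0$ take $\rho=A$, and on the face $A=z$ take $\rho=z-A$. In both cases
$X\Phi\cdot X\rho=-z^2/3+O(z^3)$.

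Let $\chi$ be smooth, concave and nondecreasing, equal to the identity near $0$, and
constant beyond a small positive number. Put $v=\chi(\Phi)$ near the edge $z=0$, and
continue $v$ as a constant. Since $Lv=\chi'L\Phi+\frac12\chi''|X\Phi|^2$, Lemma
\ref{none} applies. This ring has no equilibrium.

\section{Diffusion in arbitrary dimensions}

In $n$ dimensions, condition \eqref{sharp} is replaced by $\mD_2=\R^n$. This holds when
brackets of length at most three span $\R^n$. It is weaker than that requirement,
because $\mD_2$ also contains the brackets $[[X_i,X_j],[X_k,X_l]]$.

\begin{theorem}\label{nD}
Let $\mJ$ be a smooth antisymmetric matrix of constant rank on $G\subset\R^n$.

\textup{(A)} Let $\Omega$ be a container that satisfies \textup{(H1)}, and suppose that
$\mD_2$ is nowhere contained in the tangent space of $\p\Omega$. Assume one of the
following:
\begin{enumerate}
\item[\textup{(i)}] $\mfB=0$ in $\Omega$ and $\bm b\cdot\bm n=0$ on $\p\Omega$;
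\item[\textup{(ii)}] $\bm\beta_m=\bm0$ on $\Sigma$ for some smooth $m>0$. This holds
in particular when $\Sigma$ is empty.
\end{enumerate}
Then the diffusion relaxes exponentially, and items 1--3 of Theorem \ref{main} hold.

\textup{(B)} With no condition on the field charge, the following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] $\mD_2=\R^n$ throughout $G$.
\item[\textup{(b)}] For each compact $K\subset G$, the diffusion relaxes exponentially
in all sufficiently small balls contained in $K$.
\item[\textup{(c)}] In every container the Poincar\'e inequality
$\norm{u-\bar u}\le C_\Omega\norm{Xu}$ holds for $u\in W$, where $\bar u$ is the mean
of $u$.
\end{enumerate}
\end{theorem}

\begin{proof}
(A) In case (i) take $m=1$. Then $\int g\,\bm\beta\cdot Xg=\frac12\int\bm b\cdot\nabla(g^2)=0$,
so $Q_1(g)=\norm{Xg}^2$. In case (ii), \eqref{conc} gives
$Q_m(g_j)=\int m|Xg_j|^2+o(1)$. In both cases \eqref{H} implies \eqref{coer}, and Lemma
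\ref{crit} applies.

(B) If (a) fails, then (b) and (c) fail by Lemma \ref{slow}. Assume (a).

For a ball of radius $R$ and center $\bm x_c$, take
$\rho=(R^2-|\bm x-\bm x_c|^2)/2$. In an orthonormal frame,
$E_iE_j\rho=-E_i\cdot E_j+O(R)$, where the dot is the Euclidean product. This matrix is
invertible for small $R$, uniformly on $K$. Solve
$\sum_j\alpha_jE_iE_j\rho=-\bm e_i\cdot\bm\beta$ for smooth functions $\alpha_j$, and
put $\log m=\sum_j\alpha_jE_j\rho$. On $\Sigma$ all $E_j\rho$ vanish, so
$\bm\beta_m=\bm0$ there. Part (A) gives (b).

Suppose that (c) fails. Then there are smooth $g_j$ with mean zero, $\norm{g_j}=1$ and
$\norm{Xg_j}\to0$. H\"ormander's subelliptic estimate \cite{Hormander} bounds them, on
each compact subset of $\Omega$, in a Sobolev space of positive order. So a subsequence
converges in $L^2_{\rm loc}$ to a function $g$ with $Xg=0$. By (a), $g$ is constant.
Applying \eqref{H} to $g_j-g$ shows that the convergence holds in $L^2(\Omega)$. Then
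$g$ is a constant with mean zero and norm one, which is impossible.
\end{proof}

It is natural to ask whether (a) gives relaxation in \emph{every} container, as it does
for $n=3$. It does not.

\begin{theorem}\label{four}
There are an open set $G\subset\R^4$, a smooth antisymmetric matrix $\mJ$ of rank two
with $\mD_2=\R^4$ throughout $G$, and a container that has no stationary density.
\end{theorem}

\begin{proof}
Add a Cartesian coordinate $u$ to the coordinates $(x,y,z)$ used in \eqref{EF}, and let
$G=\{z>-1\}$. Put
\[
\eta=y+7u,\qquad A=z+2\eta^2,\qquad F=\p_y,\qquad E=\p_x+(\eta+u)\,\p_u+A\,\p_z,
\]
and $\mJ^{ik}=E^iF^k-F^iE^k$. Then $[F,E]=\p_u+4\eta\,\p_z$ and $[F,[F,E]]=4\,\p_z$, so
$\mD_2=\R^4$. Let $\Omega\subset\{z>0\}$ be a container, invariant under rotation in
$x$, which for $z<1$ is given by
\[
\rho=z-u^2-\eta^2>0 .
\]
Put $\ell=-5\eta-8u$. Let $\Phi=z+\int_0^\eta A\ell\,d\eta$, the integral being taken
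at fixed $(u,z)$.

Give $\eta$ and $u$ weight one, and $z$ weight two. On polynomials in these variables,
$E$ preserves the weight and $F$ lowers it by one. The polynomial $\Phi-z$ has weight
four, and $|E|^2=1+O(z)$ in $\Omega$. Since $E\eta=7(\eta+u)$,
\[
E^2\Phi=A+28\eta(\eta+u)+O(z^2),\qquad F^2\Phi=4\eta\ell-5A .
\]
By \eqref{EF} and the bound $|u\eta|\le z/2$,
\[
2L\Phi=-4z-4u\eta+O(z^2)\le-2z+O(z^2).
\]
On the wall, $E\rho=-z+2\eta\ell$ and $F\rho=-2\eta$. Hence
\[
X\Phi\cdot X\rho=A(-z+2\eta\ell)-2\eta A\ell+O(z^3)=-zA+O(z^3),
\]
which is nonpositive for small $z$. Truncate $\Phi$ as in Sec.~IV and apply Lemma
\ref{none}.
\end{proof}

\section{Conclusion}

In three dimensions and in smooth containers, the field charge affects the shape of the
equilibrium, but it is not needed to decide whether relaxation is always exponential.
That is decided by the helicity, through the necessary and sufficient condition
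\eqref{sharp}. The proof rests on \eqref{tie}: along a closed curve in $\Sigma$, the
circulation of the drift equals the rate at which neighboring planes separate. With an
edge in the wall, or with a fourth dimension, the equilibrium can disappear. In every
dimension, the second derived distribution decides whether the Poincar\'e inequality
holds in all smooth domains, and whether relaxation is exponential in all small balls.

The rate $\lambda$ obtained here is not explicit. We have not treated zeros of $\bm w$,
or the behavior of $\nabla f$ at the wall. For one fixed container, (H1) and (H2) are
sufficient, and we do not claim that they are necessary.

\end{document}
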